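\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathbb S}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Local and pointwise Stein interpolation]{Stein interpolation for the real method under local and pointwise boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Stein's interpolation theorem, with Hirschman's bound, to the real interpolation method. The global Fourier multiplier condition of Lindemulder and Lorist is replaced by local conditions, at a scale which may degenerate, whose constants need only be log-integrable. We also prove a version without multipliers and determine exactly how much boundary smoothness it requires. We apply these results to removable singularities, restricted weak type estimates and general interpolation functors.
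\end{abstract}

\maketitle

\section{Introduction}

Stein's interpolation theorem \cite{St56} controls an analytic family of operators on $L^p$-spaces, indexed by the strip $\St:=\{z\in\C:0<\re z<1\}$, by its boundary values. Its full form rests on an inequality of Hirschman \cite{Hi53} and reads
\begin{equation}\label{eq:stein}
\|T(\theta)\|\le \exp\int_{\partial\St}\log\|T(\zeta)\|\,d\omega(\zeta),
\end{equation}
where $\omega$ is harmonic measure at $\theta\in(0,1)$ and each norm is taken between the appropriate spaces. There are extensions to Lorentz spaces \cite{Sa69} and to the complex interpolation method \cite{CJ84}.

For the real method pointwise bounds on $\partial\St$ are not enough. Lindemulder and Lorist \cite{LL22} found a substitute, in which $T$ is assumed to be a Fourier multiplier on each of the two boundary lines. In \cite{LL24} they proved a discrete version for a large class of interpolation methods, whose hypothesis for the real method is again a multiplier estimate along both lines. We go beyond these results in two ways. We first localize the multiplier condition and obtain the analogue of \eqref{eq:stein}. We then remove it, in exchange for an amount of smoothness which we determine exactly.

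Throughout, $(X_0,X_1)$ and $(Y_0,Y_1)$ are interpolation couples of complex Banach spaces, $\breve X$ is a dense subspace of $X_0\cap X_1$ and $\theta\in(0,1)$. We abbreviate $X_{\theta,p}:=(X_0,X_1)_{\theta,p}$, and for exponents $p_0,p_1$ we put $\frac1{p_\theta}:=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. For a function $g$ on $\partial\St$ we write $g_j(t):=g(j+it)$, and we identify each line $j+i\R$ with $\R$.

A Banach space-valued function $g$ on $\overline\St$ is \emph{admissible} if it is continuous, analytic on $\St$ and $\log\|g(z)\|\le Ce^{a|\im z|}$ for some $C>0$ and $a\in(0,\pi)$. A family of linear maps $T(z)\colon\breve X\to Y_0+Y_1$ is \emph{admissible} if, for all $x\in\breve X$, the function $T(\cdot)x$ is admissible and $T_j(\cdot)x\in L^1_{\rm loc}(\R;Y_j)$ for $j=0,1$. Operator norms are always computed on $\breve X$, which is dense in $X_{\theta,p}$ if $p<\infty$. For $\zeta\in j+i\R$ we write $\|T(\zeta)\|:=\|T(\zeta)\|_{X_j\to Y_j}$. For an open interval $I\subseteq j+i\R$ we let $\|T\|_{\M^{p,q}(I)}$ be the least $C$ such that
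\[
\|(T_j\widehat f\,)^\vee\|_{L^q(\R;Y_j)}\le C\|f\|_{L^p(\R;X_j)},\qquad \widehat f\in C_c^\infty(I)\otimes\breve X.
\]
A \emph{gauge} is a $1$-Lipschitz function $\delta\colon\partial\St\to[0,1]$. Given a gauge, $I_\zeta\subseteq\partial\St$ is the open interval with centre $\zeta$ and radius $\delta(\zeta)$. For real $u\in L^1(\omega)$ we set
\[
\osc u:=\inf_{c_0,c_1\in\R}\ \sum_{j=0,1}\int_{j+i\R}|u-c_j|\,d\omega .
\]

\begin{theorem}\label{thm:local}
Let $T$ be an admissible family, $p_0,p_1,q_0,q_1\in[1,\infty]$, $\delta$ a gauge which is positive a.e.\ and $\log M\in L^1(\omega)$. Suppose that
\[
\|T\|_{\M^{p_j,q_j}(I_\zeta)}\le\delta(\zeta)M(\zeta)\qquad\text{for a.e. }\zeta\in j+i\R,\ j=0,1.
\]
Then
\begin{equation}\label{eq:main}
\|T(\theta)\|_{X_{\theta,p_\theta}\to Y_{\theta,q_\theta}}\lesssim_\theta(1+\osc\log M)^{1/2}\exp\int_{\partial\St}\log M\,d\omega .
\end{equation}
If $\delta\equiv1$, the factor $(1+\osc\log M)^{1/2}$ can be omitted.
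\end{theorem}

The case $\delta\equiv1$ and $M=M_j$ on $j+i\R$, in which the bound is $M_0^{1-\theta}M_1^\theta$, already contains \cite[Theorem 1.2]{LL22}; see Remark \ref{rem:LL}. In general the local multiplier norms may be unbounded, and $T$ need not be a multiplier near the zeros of $\delta$. The exponent $\frac12$ is best possible by Proposition \ref{prop:half}. Theorem \ref{thm:local} is part of Theorem \ref{thm:variable}, in which the exponents may also vary along the boundary.

Our second theorem only involves operator norms at boundary points. We measure smoothness by powers of $\Delta_hT(z):=T(z+ih)-T(z)$. Recall that $Z$ has \emph{Fourier type} $r\in[1,2]$ if the Fourier transform is bounded from $L^r(\R;Z)$ to $L^{r'}(\R;Z)$. Every Banach space has Fourier type $1$.

\begin{theorem}\label{thm:pointwise}
Let $X_j$ have Fourier type $p_j$ and $Y_j$ have Fourier type $q_j'$ for $j=0,1$. Let $k\ge1$ be an integer, $s\colon\partial\St\to[0,k]$ measurable and $\log M\in L^1(\omega)$. Let $T$ be an admissible family such that, for a.e.\ $\zeta\in\partial\St$,
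\begin{equation}\label{eq:holder}
\|T(\zeta)\|\le M(\zeta),\qquad \|\Delta_h^kT(\zeta)\|\le M(\zeta)h^{s(\zeta)},\quad 0<h\le1.
\end{equation}
For $1\le p\le q\le\infty$ put
\[
\sigma:=\int_{\partial\St}s\,d\omega,\qquad \kappa:=\Big(\frac1{p_\theta}-\frac1p\Big)_++\Big(\frac1q-\frac1{q_\theta}\Big)_+ .
\]
Then $T(\theta)$ is bounded from $X_{\theta,p}$ to $Y_{\theta,q}$, provided that
\begin{equation}\label{eq:range}
\sigma>\kappa,\quad\text{or}\quad\kappa=0,\quad\text{or}\quad\big(\sigma=\kappa\text{ and }p_\theta<p<q<q_\theta\big).
\end{equation}
\end{theorem}

Condition \eqref{eq:range} is sharp, including its endpoints. Whenever it fails and $s$ is a step function with values in $(0,k)$, Proposition \ref{prop:sharp} gives a counterexample. For arbitrary couples we may take $p_j=1$ and $q_j=\infty$, so that $\kappa=1-\frac1p+\frac1q$. As only the mean of $s$ matters, all the smoothness may be located on a small set.

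\begin{corollary}\label{cor:arc}
Let $T$ be an admissible family with $\log\|T(\zeta)\|\le Ce^{a|\im\zeta|}$ on $\partial\St$ for some $a<\pi$. Suppose that $T$ is $C^\infty$ in operator norm on one nonempty open interval in $\partial\St$. Then $T(\theta)$ is bounded from $X_{\theta,p}$ to $Y_{\theta,p}$ for all $\theta\in(0,1)$ and $p\in[1,\infty]$.
\end{corollary}

Two special cases of Theorem \ref{thm:pointwise} are essentially known. The case $\kappa=0$ amounts to Stein interpolation for the complex method together with Peetre's embeddings \cite{Pe69}. If $T$ is sufficiently smooth along both entire lines, one can combine \cite{LL22} with a multiplier theorem such as that of Girardi and Weis \cite{GW03}; see \cite{DLV26} for recent alternatives. Neither argument makes use of smoothness on only a part of the boundary.

We give three applications. Proposition \ref{prop:carleson} shows that the closed sets which are removable for the multiplier condition of \cite{LL22} are exactly the Beurling--Carleson sets. Proposition \ref{prop:marc} is a sharp Marcinkiewicz theorem for analytic families. Proposition \ref{prop:functor} gives Stein interpolation for every functor of exponent $\theta$ when $\sigma>1$.

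\medskip

Section \ref{sec:real} reduces estimates on real interpolation spaces to estimates for scalar matrices, and Section \ref{sec:strip} contains the function theory. The main results are proved in Section \ref{sec:stein} and shown to be sharp in Section \ref{sec:sharp}. The applications follow in Section \ref{sec:appl}.

\subsection*{Notation}
Subscripts on $\lesssim$ list the parameters on which the implicit constant depends. Inside proofs the dependence on $\theta$ is suppressed. We use $\widehat f(t)=\int f(\tau)e^{-it\tau}d\tau$ and $g^\vee(\tau)=\frac1{2\pi}\int g(t)e^{it\tau}dt$. The Poisson integral on the strip is
\[
P[u](x+it):=\sum_{j=0,1}\int_\R\frac{\sin(\pi x)\,u_j(t+y)}{2(\cosh\pi y-(-1)^j\cos\pi x)}\,dy ,
\]
so $\int u\,d\omega=P[u](\theta)$ and $\omega(1+i\R)=\theta$. The density $\omega_j$ of $\omega$ on $j+i\R$ satisfies $|\omega_j'(t)|\lesssim_\theta\omega_j(t)\eqsim_\theta e^{-\pi|t|}$.

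\section{A matrix formulation of the real interpolation method}\label{sec:real}

Standard facts on interpolation can be found in \cite{BL76}. With $K$ the usual $K$-functional, we use the discrete norm
\[
\|x\|_{X_{\theta,p}}:=\|(e^{-m\theta}K(e^m,x))_{m\in\Z}\|_{\ell^p}.
\]
A \emph{test system} consists of $x_m\in\breve X$ and $y_n^*\in(Y_0+Y_1)^*$, for $m,n\in\Z$, with
\[
\|x_m\|_{X_j}\le e^{m(\theta-j)},\qquad\|y_n^*\|_{Y_j^*}\le e^{n(j-\theta)},\qquad j=0,1.
\]
The corresponding \emph{matrix} of a linear map $S\colon\breve X\to Y_0+Y_1$ is $[S]_{nm}:=\langle Sx_m,y_n^*\rangle$. For a matrix $A$ we let $\|A\|_{p\to q}$ be the supremum of $|\sum A_{nm}a_mb_n|$ over finitely supported $a,b$ in the unit balls of $\ell^p$ and $\ell^{q'}$. The following is a form of the fundamental lemma of interpolation theory.

\begin{lemma}\label{lem:matrix}
Let $p,q\in[1,\infty]$. If $\|[S]\|_{p\to q}\le C$ for all test systems, then $\|S\|_{X_{\theta,p}\to Y_{\theta,q}}\lesssim C$.
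\end{lemma}

\begin{proof}
Let $0\ne x\in\breve X$. Both terms of a decomposition of $x$ in $X_0+X_1$ lie in $X_0\cap X_1$. By density there are thus $v_m\in\breve X$, $|m|\le N$, with
\[
c_m:=e^{-m\theta}(\|v_m\|_{X_0}+e^m\|x-v_m\|_{X_1})\le2e^{-m\theta}K(e^m,x).
\]
Put $v_{-N-1}:=0$ and $v_{N+1}:=x$. The corresponding numbers $c_{\pm(N+1)}$ tend to $0$ as $N\to\infty$, so $\|c\|_{\ell^p}\le3\|x\|_{X_{\theta,p}}$ for large $N$. For $-N\le m\le N+1$ set $a_m:=e(c_m+c_{m-1})$ and $x_m:=(v_m-v_{m-1})/a_m$, and let both vanish for other $m$. Then $x=\sum a_mx_m$ and $\|x_m\|_{X_j}\le e^{m(\theta-j)}$. By Hahn--Banach there is a functional $y_n^*$ dominated by $e^{-n\theta}K(e^n,\cdot)$, with equality at $Sx$. This is a test system with $\sum_m[S]_{nm}a_m=e^{-n\theta}K(e^n,Sx)$, which gives the claim.
\end{proof}

Fix a test system. Call a real sequence \emph{separated} if its terms increase by at least $\frac12$ at each step. For finitely supported $a,b$ and separated $\lambda,\mu$ define
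\begin{equation}\label{eq:test}
f(z):=\sum_ma_me^{\lambda_m(z-\theta)}x_m,\qquad f^*(z):=\sum_nb_ne^{-\mu_n(z-\theta)}y_n^* .
\end{equation}
Then $f_j(t)=\sum e^{i\lambda_mt}\xi_m^j$ and $f_j^*(t)=\sum e^{-i\mu_nt}\eta_n^j$, where
\begin{equation}\label{eq:coeff}
\|\xi^j_m\|_{X_j}\le|a_m|e^{(\lambda_m-m)(j-\theta)},\qquad\|\eta_n^j\|_{Y_j^*}\le|b_n|e^{(n-\mu_n)(j-\theta)} .
\end{equation}
Different exponents on the two lines are handled by a change of variables, familiar from the mean method of Lions and Peetre \cite{LP64}.

\begin{lemma}\label{lem:shift}
Let $p_j,q_j\in[1,\infty]$, $\|a\|_{\ell^{p_\theta}}\le1$ and $\|b\|_{\ell^{q_\theta'}}\le1$. Then $\lambda,\mu$ can be chosen such that $\|\xi^j\|_{\ell^{p_j}(X_j)}\lesssim_\theta1$ and $\|\eta^j\|_{\ell^{q_j'}(Y_j^*)}\lesssim_\theta1$ for $j=0,1$.
\end{lemma}

\begin{proof}
If $p_0=p_1$ or $a=0$, take $\lambda_m=m$. Otherwise let $c:=p_\theta/p_1-p_\theta/p_0$ and $\varepsilon:=\frac12\min\{\theta,1-\theta\}$. Then $|c|\varepsilon\le\frac12$ and $1+c(j-\theta)=p_\theta/p_j$. The sequence $\tilde a_m:=\sum_le^{-\varepsilon|m-l|}|a_l|$ dominates $|a|$, has $\ell^{p_\theta}$-norm $\lesssim1$ and satisfies $|\log\tilde a_{m+1}-\log\tilde a_m|\le\varepsilon$. Hence $\lambda_m:=m+c\log\tilde a_m$ is separated, and $\|\xi_m^j\|_{X_j}\le\tilde a_m^{p_\theta/p_j}$ by \eqref{eq:coeff}. In the same way we take $\mu_n:=n-c'\log\tilde b_n$, with $c'$ defined by the exponents $q_j'$.
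\end{proof}

We also need the Plancherel--P\'olya inequalities.

\begin{lemma}\label{lem:PP}
Let $Z$ be a Banach space, $r\in[1,\infty]$, $\lambda$ separated and $I$ an interval of length at most $2$. For $\psi\in C_c^\infty(I)$, $G\in L^1(I;Z)$ and finitely supported $\xi$ we have
\begin{align*}
\Big\|\sum_m\psi^\vee(\cdot+\lambda_m)\xi_m\Big\|_{L^r(\R;Z)}&\lesssim\|\psi^\vee\|_{L^1}\|\xi\|_{\ell^r(Z)},\\
\|(G^\vee(-\lambda_m))_m\|_{\ell^r(Z)}&\lesssim\|G^\vee\|_{L^r(\R;Z)}.
\end{align*}
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\Phi$ with $\widehat\Phi=1$ on $[-1,1]$. Both $\psi^\vee$ and $G^\vee$ are reproduced by convolution with a modulation of $\Phi$. It therefore suffices that the kernel $|\Phi(\tau+\lambda_m)|$ maps $\ell^r$ to $L^r$ and $L^r$ to $\ell^r$. This follows from Schur's test, since its sums over $m$ and its integrals over $\tau$ are uniformly bounded.
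\end{proof}

\section{Analytic functions on the strip}\label{sec:strip}

Hirschman's inequality (see \cite{Hi53} or \cite[Lemma V.4.2]{SW71}) states that if $g$ is a scalar admissible function, $u\in L^1(\omega)$ and $|g|\le e^u$ a.e.\ on $\partial\St$, then
\begin{equation}\label{eq:hirschman}
|g(z)|\le\exp P[u](z),\qquad z\in\St.
\end{equation}
A multiplier condition will not give us control of $|g|$, but only of the local pseudomeasure norms
\[
\|g\|_{PM(I)}:=\sup\Big\{\Big|\int_\R g_j\psi\,dt\Big|:\psi\in C_c^\infty(I),\ \|\psi^\vee\|_{L^1}\le1\Big\},\qquad I\subseteq j+i\R.
\]
These increase with $I$ and do not change if $g_j$ is multiplied by $e^{ict}$, $c\in\R$. We extend \eqref{eq:hirschman} to these norms. The idea of using an outer function which is smooth on Whitney intervals is due to Carleson \cite{Ca52}.

\begin{theorem}\label{thm:scalar}
Let $g$ be a scalar admissible function, $\delta$ a gauge and $u\in L^1(\omega)$ real. Suppose that, for a.e.\ $\zeta\in\partial\St$,
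\[
\|g\|_{PM(I_\zeta)}\le\delta(\zeta)e^{u(\zeta)}\ \text{ if }\delta(\zeta)>0,\qquad|g(\zeta)|\le e^{u(\zeta)}\ \text{ if }\delta(\zeta)=0.
\]
Then $|g(\theta)|\lesssim_\theta(1+\osc u)^{1/2}\exp\int u\,d\omega$. If $\delta\equiv1$, the factor $(1+\osc u)^{1/2}$ can be omitted.
\end{theorem}

\begin{proof}
Multiplying $g$ by $\exp(-(1-z)c_0-zc_1)$ subtracts $c_j$ from $u_j$. So for the first claim we may replace $\osc u$ by $\|u\|:=\|u\|_{L^1(\omega)}$. Passing to $\max\{u,-n\}$ and letting $n\to\infty$, we may assume for both claims that $u$ is bounded below.

\emph{Step 1: Whitney intervals.} On each line, $t\mapsto t+\delta(t)/100$ is an increasing homeomorphism whose fixed points are the zeros of $\delta$. In each component of $\{\delta>0\}$ choose an orbit $(t_k)_{k\in\Z}$. It tends to the ends of the component as $k\to\pm\infty$. Put
\[
\ell_k:=t_{k+1}-t_k=\delta(t_k)/100,\qquad J_k:=(t_{k-1},t_{k+1}),\qquad J_k^*:=(t_{k-3},t_{k+3}).
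\]
Then $|\ell_{k+1}/\ell_k-1|\le\frac1{100}$ and $|J_k^*|\le7\ell_k$. For $\zeta\in J_k^*$ we have $96\ell_k\le\delta(\zeta)\le104\ell_k$, and hence $J_k\subseteq I_\zeta$. Let $\varrho$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. The functions
\[
\phi_k(t):=\varrho\Big(\frac{t-t_{k-1}}{\ell_{k-1}}\Big)-\varrho\Big(\frac{t-t_k}{\ell_k}\Big)
\]
lie in $C_c^\infty(J_k)$ and form a partition of unity on the component. From now on sums over $k$ run over all components on both lines.

Let $a_k:=\int u\phi_k\,d\omega/\int\phi_k\,d\omega$. Define $v:=\sum a_k\phi_k$ on $\{\delta>0\}$ and $v:=u$ on $\{\delta=0\}$. Then $v$ is bounded below, $\int v\,d\omega=\int u\,d\omega$ and $\|v\|\le\|u\|$. On $J_k$ each value of $v$ is a weighted average of $u$ over $J_k^*$. The hypothesis therefore gives
\begin{equation}\label{eq:PMk}
\|g\|_{PM(J_k)}\,\sup_{J_k}e^{-v}\le104\,\ell_k .
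\end{equation}

\emph{Step 2: The outer function.} Define
\[
W(j+it):=\sup_{0<r\le1}\frac1r\int_{t-r}^{t+r}(|u_j|+|v_j|)+e^{\pi|t|}(1+\|u\|),\qquad W_k:=\inf_{J_k}W.
\]
We have $\int_{n-1}^{n+2}(|u_j|+|v_j|)\lesssim e^{\pi|n|}\|u\|$. By the weak type $(1,1)$ of the maximal operator and Kolmogorov's inequality, the integral of $W^{1/2}$ over $j+i[n,n+1]$ is $\lesssim e^{\pi|n|/2}(1+\|u\|)^{1/2}$. Summing against $e^{-\pi|n|}$, we get
\begin{equation}\label{eq:W}
\int W^{1/2}d\omega\lesssim(1+\|u\|)^{1/2}.
\end{equation}
Let $J_k\subseteq j+i\R$. Since $|J_k|\le3\ell_k$,
\begin{equation}\label{eq:avg}
\frac1r\int_{t-r}^{t+r}(|u_j|+|v_j|)\lesssim W_k,\qquad t\in J_k,\quad\tfrac12\ell_k\le r\le\tfrac12 .
\end{equation}
In particular $|a_l|\lesssim W_k$ for $|l-k|\le2$, so
\begin{equation}\label{eq:vder}
|v_j^{(n)}|\lesssim\ell_k^{-n}W_k\quad\text{on }(t_{k-2},t_{k+2}),\qquad n=0,1,2.
\end{equation}
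As $v$ is smooth on $\{\delta>0\}$, the harmonic function $P[v]$ is smooth up to this part of the boundary. Its tangential derivative at $t\in J_k$ is $v_j'(t)$. Taking difference quotients in the Poisson formula, we find that its inner normal derivative is
\[
\frac\pi2\int_0^\infty\frac{v_j(t+y)+v_j(t-y)-2v_j(t)}{\cosh\pi y-1}\,dy+\frac\pi2\int_\R\frac{v_{1-j}(t+y)-v_j(t)}{\cosh\pi y+1}\,dy .
\]
In the first integral, the range $y<\ell_k/2$ contributes $\lesssim W_k/\ell_k$ by \eqref{eq:vder}. So does the range $\ell_k/2\le y\le\frac12$, by \eqref{eq:vder} and \eqref{eq:avg} on dyadic pieces. The remaining range and the second integral are $\lesssim|v_j(t)|+e^{\pi|t|}\|v\|\lesssim W_k$.

Let $a$ be the growth exponent of $g$ and take $b\in(a,\pi)$. Let $V$ be the sum of $\cos(b(z-\frac12))$ and an analytic function with real part $P[v]$. The derivative of the cosine term is at most $\pi e^{\pi|\im z|}$ in modulus, so
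\begin{equation}\label{eq:Vder}
|V'|\lesssim W_k/\ell_k\quad\text{on }J_k .
\end{equation}
Moreover $\re V(z)\ge P[v](z)+\cos(b/2)\cosh(b\im z)$. Thus $G:=ge^{-V}$ is bounded on $\St$, and $|g(\theta)|\le e\,|G(\theta)|\exp\int u\,d\omega$.

\emph{Step 3: The first claim.} The function $G$ is the Poisson integral of its a.e.\ boundary values, and $|G|\le1$ a.e.\ on $\{\delta=0\}$. Hence
\[
|G(\theta)|\le1+\sum_k\Big|\int g_j\psi_k\,dt\Big|,\qquad\psi_k:=\phi_ke^{-V_j}\omega_j\in C_c^\infty(J_k).
\]
Put $m_k:=e^{-\pi|t_k|}\sup_{J_k}e^{-v}$. Then $|\psi_k|\lesssim m_k$, and $|\psi_k'|\lesssim m_kW_k/\ell_k$ by \eqref{eq:Vder}. The Carlson--Beurling inequality $\|\psi^\vee\|_{L^1}\lesssim\|\psi\|_{L^2}^{1/2}\|\psi'\|_{L^2}^{1/2}$ yields $\|\psi_k^\vee\|_{L^1}\lesssim m_kW_k^{1/2}$. By \eqref{eq:PMk},
\[
\Big|\int g_j\psi_k\,dt\Big|\lesssim\ell_ke^{-\pi|t_k|}W_k^{1/2}\lesssim\int_{J_k}W^{1/2}d\omega .
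\]
Each point lies in at most two of the $J_k$, so the first claim follows from \eqref{eq:W}.

\emph{Step 4: The case $\delta\equiv1$.} Let $I'_\zeta$ be the interval of radius $\frac12$ around $\zeta$ and put $w(\zeta):=\max\{\inf u,\log\|g\|_{PM(I'_\zeta)}\}$. This function is lower semicontinuous. For a.e.\ $t$ we have $w_j(t')\le u_j(t)$ whenever $|t-t'|\le\frac12$. So $\gamma:=u-w\ge0$ a.e., $w\in L^1(\omega)$ and, for $t,t'$ outside a null set,
\[
|w_j(t)-w_j(t')|\le\gamma_j(t)+\gamma_j(t'),\qquad|t-t'|\le\tfrac12 .
\]
Let $Q_n:=[\frac n4,\frac{n+1}4]$ and let $c_j$ be the mean of $w_j$ over $Q_0$. Comparing means over consecutive intervals gives $\int_{Q_n}|w_j-c_j|\lesssim\sum_{|l|\le|n|}\int_{Q_l}\gamma_j$. Summing against $e^{-\pi|n|/4}$, we obtain $\osc w\lesssim\Gamma:=\int\gamma\,d\omega$. The first claim, with the gauge $\frac12$ and the function $w+\log2$, now shows that
\[
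|g(\theta)|\lesssim(1+\Gamma)^{1/2}e^{-\Gamma}\exp\int u\,d\omega\le\exp\int u\,d\omega .\qedhere
\]
\end{proof}

The next lemma recovers a function of frequency about $N$ from its differences at scale $1/|N|$. Like the commutator estimates of Rochberg and Weiss \cite{RW83}, it exploits that a bounded analytic function has bounded derivatives in the interior. Let $\mathbb D$ be the disc with centre $\theta$ and radius $\frac12\min\{\theta,1-\theta\}$.

\begin{lemma}\label{lem:diff}
Let $k\ge1$. There are $h_0\in(0,1)$ and polynomials $Q_0,\dots,Q_{k+1}$, depending only on $k$ and $\theta$, with the following property. If $Z$ is a Banach space, $N\in\R$ and $\varphi\colon\mathbb D\to Z$ is analytic with $\|e^{-N(z-\theta)}\varphi(z)\|\le1$, then for $0<h\le h_0$
\[
\Big\|(e^{iNh}-1)^{2k+1}\varphi(\theta)-\sum_{l=0}^{k+1}Q_l(e^{iNh})\,\Delta_h^k\varphi(\theta+ilh)\Big\|\lesssim_{k,\theta}h^{k+1}.
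\]
\end{lemma}

\begin{proof}
Expanding $((\tau-1)-(\tau-w))^{2k+1}$ by the binomial theorem gives
\[
(w-1)^{2k+1}=\sum_{l=0}^{k+1}Q_l(w)\tau^l(\tau-1)^k+R(\tau,w)(\tau-w)^{k+1}
\]
for polynomials $Q_l$ and $R$, with $R$ of degree at most $k$ in $\tau$. Take $w=e^{iNh}$, let $\tau$ be translation by $ih$, apply both sides to $\varphi$ and evaluate at $\theta$. For $B(z):=e^{-N(z-\theta)}\varphi(z)$ we have
\[
(\tau-w)^{k+1}\varphi(z)=w^{k+1}e^{N(z-\theta)}\Delta_h^{k+1}B(z).
\]
If $(4k+2)h$ is less than the radius of $\mathbb D$, Cauchy's estimates show that this is $O(h^{k+1})$ at the points $\theta+ilh$, $0\le l\le k$.
\end{proof}

\section{Stein interpolation}\label{sec:stein}

We start with the general form of Theorem \ref{thm:local}, in which multiplier and pointwise conditions can be mixed.

\begin{theorem}\label{thm:variable}
Let $T$ be an admissible family, $\delta$ a gauge and $\log M\in L^1(\omega)$. Let $\mathfrak p,\mathfrak q\colon\partial\St\to[1,\infty]$ be measurable, $\frac1{p_\theta}:=\int\frac{d\omega}{\mathfrak p}$ and $\frac1{q_\theta}:=\int\frac{d\omega}{\mathfrak q}$. Suppose that for a.e.\ $\zeta$ one of the following holds:
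\begin{itemize}
\item $\delta(\zeta)>0$ and $\|T\|_{\M^{\mathfrak p(\zeta),\mathfrak q(\zeta)}(I_\zeta)}\le\delta(\zeta)M(\zeta)$;
\item $\delta(\zeta)=0$, $\mathfrak p(\zeta)=1$, $\mathfrak q(\zeta)=\infty$ and $\|T(\zeta)\|\le M(\zeta)$.
\end{itemize}
Then:
\begin{enumerate}[(i)]
\item If $\mathfrak p$ and $\mathfrak q$ are constant on each line, the conclusions of Theorem \ref{thm:local} hold.
\item In general, $T(\theta)$ is bounded from $X_{\theta,p}$ to $Y_{\theta,q}$ whenever $1\le p<p_\theta$ and $q_\theta<q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:matrix} it suffices to estimate $[T(\theta)]$ for a fixed test system. With $f,f^*$ as in \eqref{eq:test}, the function $g(z):=\langle T(z)f(z),f^*(z)\rangle$ is admissible and $g(\theta)=\sum[T(\theta)]_{nm}a_mb_n$.

Let $\zeta\in j+i\R$ with $\delta(\zeta)>0$ and let $\psi\in C_c^\infty(I_\zeta)$. The function $F:=\sum_m\psi^\vee(\cdot+\lambda_m)\xi_m^j$ satisfies $\widehat F=\psi f_j\in C_c^\infty(I_\zeta)\otimes\breve X$, and
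\[
\int_\R g_j\psi\,dt=2\pi\sum_n\big\langle(T_j\widehat F)^\vee(-\mu_n),\eta_n^j\big\rangle .
\]
H\"older's inequality and the two estimates of Lemma \ref{lem:PP} give, for a.e.\ such $\zeta$,
\begin{equation}\label{eq:transfer}
\|g\|_{PM(I_\zeta)}\lesssim\delta(\zeta)M(\zeta)\,\|\xi^j\|_{\ell^{\mathfrak p(\zeta)}(X_j)}\|\eta^j\|_{\ell^{\mathfrak q(\zeta)'}(Y_j^*)} .
\end{equation}
For a.e.\ $\zeta$ with $\delta(\zeta)=0$ we have instead $|g(\zeta)|\le M(\zeta)\|\xi^j\|_{\ell^1(X_j)}\|\eta^j\|_{\ell^1(Y_j^*)}$.

For (i), choose $\lambda,\mu$ as in Lemma \ref{lem:shift} and apply Theorem \ref{thm:scalar} with $u=C+\log M$.

For (ii), take $\lambda_m=m$ and $\mu_n=n$. Suppose first that $a$ and $b$ are bounded by $1$ and have at most $2^k$ and $2^l$ nonzero terms. Theorem \ref{thm:scalar} with $u=C+\log M+(k/\mathfrak p+l/\mathfrak q')\log2$ gives
\[
|g(\theta)|\lesssim_M(1+k+l)^{1/2}\,2^{k/p_\theta+l/q_\theta'} .
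\]
Now let $a,b$ be in the unit balls of $\ell^p$ and $\ell^{q'}$. Order the terms of $a$ by decreasing modulus and group those of rank in $[2^k,2^{k+1})$, which are bounded by $2^{-k/p}$. Doing the same for $b$, we find
\[
\|[T(\theta)]\|_{p\to q}\lesssim_M\sum_{k,l\ge0}(1+k+l)^{1/2}\,2^{k(1/p_\theta-1/p)}\,2^{l(1/q-1/q_\theta)}<\infty .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:LL}
In \cite{LL22} the functions $T_j(\cdot)x$ are bounded and the multiplier estimate is assumed for $f\in C_c^\infty(\R)\otimes\breve X$. By approximation and Fatou's lemma it then holds for our test functions. A growth restriction inside the strip is implicit in \cite{LL22}, through the three lines lemma. Some such restriction is needed, as the scalar families $\exp(\lambda\sin\pi z)$, $\lambda>0$, show for $p_j=q_j=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Fix a test system and let $A:=[T(\theta)]$. By Lemma \ref{lem:matrix} we need to bound $\|A\|_{p\to q}$. Implicit constants may depend on the data in the theorem, but not on the test system or on $h$.

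\emph{Step 1: The case without smoothness.} We claim that for every admissible family $S$ with $\|S(\zeta)\|\le e^{u(\zeta)}$ a.e., where $u\in L^1(\omega)$,
\begin{equation}\label{eq:peetre}
\|[S(\theta+iy)]\|_{p_\theta\to q_\theta}\lesssim\exp P[u](\theta+iy),\qquad y\in\R,
\end{equation}
with a constant independent of $S$, $u$ and $y$. By translation we may take $y=0$. Choose $f,f^*$ as in Lemma \ref{lem:shift}. Given a unit interval $J$, let $\psi$ be a translate of a fixed bump function, equal to $1$ on $J$ and supported in an interval of length $2$. By Fourier type and Lemma \ref{lem:PP},
\[
\int_J\|f_j\|_{X_j}\le\|\psi f_j\|_{L^{p_j'}(\R;X_j)}\lesssim\|\xi^j\|_{\ell^{p_j}(X_j)}\lesssim1 .
\]
Hence $\int\|f\|\,d\omega\lesssim1$. Fourier type passes to duals (see \cite[Section 2.4]{HNVW16}), so also $\int\|f^*\|\,d\omega\lesssim1$. Now apply \eqref{eq:hirschman} to $\langle Sf,f^*\rangle$, whose modulus on $\partial\St$ is at most $\exp(u+\|f\|+\|f^*\|)$. This proves \eqref{eq:peetre}. With $S=T$ it settles the case $\kappa=0$.

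\emph{Step 2: Decay away from the diagonal.} Let $\varphi_{nm}(z):=\langle T(z)x_m,y_n^*\rangle$. The function $e^{-(n-m)(z-\theta)}\varphi_{nm}(z)$ is bounded by $M$ a.e.\ on $\partial\St$. By \eqref{eq:hirschman} it is bounded on $\mathbb D$, uniformly in $n$ and $m$. In particular $A$ has bounded entries.

Let $\chi$ be smooth and supported in $\{\frac12\le|x|\le2\}$, with $\sum_{\nu\in\Z}\chi(2^{-\nu}x)=1$ for $x\ne0$. For $h=2^{-\nu}\le h_0$ put $A^h_{nm}:=\chi((n-m)h)A_{nm}$. The matrix $A-\sum_hA^h$ has bounded entries and finitely many nonzero diagonals, so it is bounded from $\ell^p$ to $\ell^q$. Lemma \ref{lem:diff} with $N=n-m$ gives
\[
A^h_{nm}=\sum_{l=0}^{k+1}\chi_l((n-m)h)\,[\Delta_h^kT(\theta+ilh)]_{nm}+E^h_{nm},
\]
where $\chi_l(x):=\chi(x)Q_l(e^{ix})(e^{ix}-1)^{-2k-1}$ belongs to $C_c^\infty(\R)$ and $|E^h_{nm}|\lesssim h^{k+1}\mathbf 1_{|n-m|\le2/h}$. Since $p_\theta\le q_\theta$, we have $\|E^h\|_{p_\theta\to q_\theta}\lesssim h^k\le h^\sigma$. The formula
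\[
\chi_l((n-m)h)=\int_\R\chi_l^\vee(\tau)e^{-inh\tau}e^{imh\tau}d\tau
\]
shows that entrywise multiplication by $\chi_l((n-m)h)$ increases matrix norms by a factor of at most $\|\chi_l^\vee\|_{L^1}$. Apply \eqref{eq:peetre} to $S=\Delta_h^kT$ with $u=\log M+s\log h$. Since $P[s](\theta+ilh)\ge\sigma-Ch$ and $h^{-Ch}\lesssim1$, we conclude that
\[
\|A^h\|_{p_\theta\to q_\theta}\lesssim h^\sigma .
\]

\emph{Step 3: Summation.} Divide $\Z$ into intervals of length $2/h$. Then $A^h$ is block tridiagonal. By H\"older's inequality each block has norm $\lesssim h^{\sigma-\kappa}$ from $\ell^p$ to $\ell^q$. As $p\le q$, it follows that
\begin{equation}\label{eq:band}
\|A^h\|_{p\to q}\lesssim h^{\sigma-\kappa}.
\end{equation}
This holds for every pair $p\le q$ with its own $\kappa$, and it is summable if $\sigma>\kappa$.

Finally let $\sigma=\kappa$ and $p_\theta<p<q<q_\theta$. Here we use Bourgain's summation argument \cite{Bo85}. Take $p_\theta<\tilde p<\tilde q<q_\theta$ with $1/\tilde p-1/\tilde q=1/p-1/q$. Apply \eqref{eq:band} with the reciprocal exponents $1/\tilde p\pm\varepsilon$ and $1/\tilde q$, for small $\varepsilon>0$. For finite $F\subseteq\Z$ this gives
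\[
\sum_h\|A^h\mathbf 1_F\|_{\ell^{\tilde q}}\lesssim|F|^{1/\tilde p}\sum_h\min\{(h|F|)^\varepsilon,(h|F|)^{-\varepsilon}\}\lesssim|F|^{1/\tilde p}.
\]
So $\sum_hA^h$ maps $\ell^{\tilde p,1}$ to $\ell^{\tilde q}$. Use this for one pair on each side of $(p,q)$. The Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL76} shows that $\sum_hA^h$ maps $\ell^p$ to $\ell^{q,p}\subseteq\ell^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arc}]
Let $J$ be a nondegenerate compact subinterval of the given interval and choose $k$ with $k\,\omega(J)>1$. Then \eqref{eq:holder} holds with $s=k\mathbf 1_J$ and $\log M(\zeta)=C'(1+e^{a|\im\zeta|})$. Apply Theorem \ref{thm:pointwise} with $p_j=1$, $q_j=\infty$ and $p=q$, for which $\kappa=1<\sigma$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{prop:half}
The exponent $\frac12$ in \eqref{eq:main} cannot be lowered, even for $X_j=Y_j=\C$, $p_j=1$ and $q_j=\infty$.
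\end{proposition}

\begin{proof}
For $\lambda\ge1$ let $T(z):=z(1-z)\tan(\pi z/2)^{-i\lambda}$, using the principal branch, and let $\delta(j+it):=\min\{1,|t|\}$. Then $T$ is admissible and $|T(\theta)|=\theta(1-\theta)$. For $\zeta=j+it$,
\[
T(\zeta)=\zeta(1-\zeta)\,e^{\lambda\pi\sgn(t)/2}\,e^{-(-1)^ji\lambda\Psi(t)},\qquad\Psi(t):=\log|\tanh(\pi t/2)|,
\]
and $|\Psi''(t)|=\pi^2\cosh(\pi t)/\sinh^2(\pi t)\ge e^{-\pi|t|}$. By van der Corput's lemma,
\[
\|T\|_{\M^{1,\infty}(I_\zeta)}\le\|(\mathbf 1_{I_\zeta}T_j)^\vee\|_{L^\infty}\le C\lambda^{-1/2}e^{2|t|}e^{\lambda\pi\sgn(t)/2}=:\delta(\zeta)M(\zeta).
\]
Since $\omega$ is symmetric in $t$, we have $\exp\int\log M\,d\omega\eqsim\lambda^{-1/2}$, while $\osc\log M\lesssim\lambda$. Now let $\lambda\to\infty$.
\end{proof}

The remaining examples use the \emph{model couples} of sequences on $\Z$ with
\begin{equation}\label{eq:model}
\|x\|_{X_j}:=\|D^{-j}x\|_{\ell^{p_j}},\qquad\|y\|_{Y_j}:=\|D^{-j}y\|_{\ell^{q_j}},\qquad(D^zx)_m:=e^{mz}x_m ,
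\end{equation}
where $1\le p_j\le2\le q_j\le\infty$ and $\breve X$ consists of the finitely supported sequences. These spaces have Fourier type $p_j$ and $q_j'$, respectively. By \cite[Theorem 5.6.1]{BL76} we have $X_{\theta,p}=D^\theta\ell^p$ and $Y_{\theta,q}=D^\theta\ell^q$. So a family of the form $T(z)=D^zA(z)D^{-z}$ satisfies
\[
\|T(j+it)\|=\|A(j+it)\|_{p_j\to q_j},\qquad\|T(\theta)\|_{X_{\theta,p}\to Y_{\theta,q}}\eqsim\|A(\theta)\|_{p\to q}.
\]

\begin{proposition}\label{prop:sharp}
Let $1\le p_j\le2\le q_j\le\infty$ and $1\le p\le q\le\infty$. Let $s\colon\partial\St\to(0,k)$ be locally constant off a finite set $E$. If \eqref{eq:range} fails, there is an admissible family between the model couples which satisfies \eqref{eq:holder} with $\log M\in L^1(\omega)$, and for which $T(\theta)$ is unbounded from $X_{\theta,p}$ to $Y_{\theta,q}$.
\end{proposition}

\begin{proof}
As $\kappa>0$, we are in one of the three cases below. Define sets $\Omega_\nu\subseteq\Z^2$ for $\nu\ge0$ and an affine function $\beta(z)$ by
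\[
\begin{array}{l|l|l|l}
\text{case}&\Omega_\nu&\beta(j)&\kappa+\beta(\theta)\\\hline
p>p_\theta,\ q<q_\theta&|n-m|\le2^\nu&1/p_j'+1/q_j&1/p'+1/q\\
p\le p_\theta,\ q<q_\theta&m=0,\ |n|\le2^\nu&1/q_j&1/q\\
p>p_\theta,\ q\ge q_\theta&n=0,\ |m|\le2^\nu&1/p_j'&1/p'
\end{array}
\]
In each case a matrix dominated entrywise by $\mathbf 1_{\Omega_\nu}$ has norm $\lesssim2^{\nu\beta(j)}$ from $\ell^{p_j}$ to $\ell^{q_j}$. Let $\alpha$ be analytic with $\re\alpha=P[s]$ and $\alpha(\theta)=\sigma$, and let $\Pi(z):=\prod_{\zeta\in E}(z-\zeta)$. Put
\[
T(z):=D^zA(z)D^{-z},\qquad A(z):=\Pi(z)\sum_{\nu\ge0}2^{-\nu(\alpha(z)+\beta(z))}\mathbf 1_{\Omega_\nu}.
\]
For $x\in\breve X$ the functions $2^{-\nu\beta(z)}D^z\mathbf 1_{\Omega_\nu}D^{-z}x$ are uniformly bounded in $Y_j$ on $j+i\R$, and so in $Y_0+Y_1$ on $\overline\St$ by the three lines lemma. The functions $\Pi2^{-\nu\alpha}$ extend continuously to $\overline\St$ and are bounded by $|\Pi|2^{-\nu\min s}$. Hence $T$ is admissible and $\|T(\zeta)\|\lesssim(1+|\zeta|)^{|E|}$.

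Let $d(\zeta):=\min\{1,\dist(\zeta,E)\}$ and $M(\zeta):=C(1+|\zeta|)^{|E|}d(\zeta)^{-k}$, so that $\log M\in L^1(\omega)$. By reflection, $P[s]$ extends to a uniformly bounded harmonic function on the disc of radius $d(\zeta)$ around $\zeta$. Thus $|\alpha^{(l)}(\zeta)|\lesssim d(\zeta)^{-l}$ for $1\le l\le k$. For $\zeta=j+it$ and $(n,m)\in\Omega_\nu$ it follows that
\[
\Big|\frac{d^k}{dt^k}\Big(\Pi(\zeta)2^{-\nu(\alpha(\zeta)+\beta(\zeta))}e^{i(n-m)t}\Big)\Big|\lesssim(1+|\zeta|)^{|E|}d(\zeta)^{-k}\,2^{\nu(k-s(\zeta)-\beta(j))}.
\]
If $kh\le d(\zeta)/2$, we obtain
\[
\|\Delta_h^kT(\zeta)\|\lesssim(1+|\zeta|)^{|E|}d(\zeta)^{-k}\sum_{\nu\ge0}2^{-\nu s(\zeta)}\min\{1,(2^\nu h)^k\},
\]
and the sum is $\lesssim h^{s(\zeta)}$ because $0<s(\zeta)<k$. If $kh>d(\zeta)/2$, we use the bound on $\|T\|$ and $1\lesssim d(\zeta)^{-k}h^{s(\zeta)}$. So \eqref{eq:holder} holds for large $C$.

The matrix $A(\theta)/\Pi(\theta)$ is nonnegative, and on $\bigcup_\nu\Omega_\nu$ its entries are $\gtrsim(1+|n-m|)^{-\sigma-\beta(\theta)}$. Recall that $\sigma\le\kappa$. In the second case its nonzero column is therefore not in $\ell^q$, and in the third case its nonzero row is not in $\ell^{p'}$. In the first case either $\sigma<\kappa$, or $\sigma=\kappa$ and $p=q$. Testing on $a=b=\mathbf 1_{\{1,\dots,N\}}$ gives $\|A(\theta)\|_{p\to q}\gtrsim N^{\kappa-\sigma}$ or $\|A(\theta)\|_{p\to q}\gtrsim\log N$, respectively.
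\end{proof}

\section{Applications}\label{sec:appl}

We first ask how large a set can be cut out of the boundary in the multiplier condition of \cite{LL22}. For closed $E\subseteq\partial\St$ let $\delta_E:=\min\{1,\dist(\cdot,E)\}$. We call $E$ a \emph{Beurling--Carleson set} if $\log\delta_E\in L^1(\omega)$. For compact sets this is the condition of \cite{Ca52}. It holds, for example, for finite sets and for the middle-thirds Cantor set.

\begin{proposition}\label{prop:carleson}
Let $E\subseteq\partial\St$ be closed and let $1\le p\le q\le\infty$ with $(p,q)\ne(1,\infty)$. Consider the admissible families, between arbitrary couples, such that $\|T(\zeta)\|\le1$ on $\partial\St$ and $\|T\|_{\M^{p,q}(J)}\le1$ for each component $J$ of $\partial\St\setminus E$.
\begin{enumerate}[(i)]
\item $T(\theta)$ is bounded from $X_{\theta,p}$ to $Y_{\theta,q}$ for all these families if and only if $E$ is a Beurling--Carleson set.
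\item If $E$ has measure zero, then $T(\theta)$ is bounded from $X_{\theta,\tilde p}$ to $Y_{\theta,\tilde q}$ whenever $1\le\tilde p<p$ and $q<\tilde q\le\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency in (i) is Theorem \ref{thm:local} with $\delta=\delta_E$ and $M=1/\delta_E$. For (ii) let $U$ be a finite union of components with $\omega(U)$ close to $1$. Apply Theorem \ref{thm:variable}(ii) with $\delta=\delta_{\partial\St\setminus U}$, taking $(\mathfrak p,\mathfrak q,M)=(p,q,1/\delta)$ on $U$ and $(1,\infty,1)$ off $U$.

Now suppose that $\log\delta_E\notin L^1(\omega)$. By monotone convergence there are $v\in C_c^\infty(\partial\St)$ with $0\le v\le\frac12\log(1/\delta_E)$ and $\int v\,d\omega$ arbitrarily large. Let $F(z):=\exp(V(z)+(z-\theta)^2)$, where $V$ is analytic with real part $P[v]$. Then $F_0$ and $F_1$ are Schwartz functions, $|F(\theta)|=\exp\int v\,d\omega$, and for every component $J\subseteq j+i\R$
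\[
\int_J|F_j|\,dt\le e\int_J\delta_E^{-1/2}e^{-t^2}dt\le e(4+\sqrt\pi)\le16 .
\]
Put $\frac1r:=\frac1{p'}+\frac1q\in(0,1]$. On the model couples \eqref{eq:model} with $p_j=1$ and $q_j=\infty$ consider
\[
T(z):=N^{-1/r}F(z)D^z\mathbf 1_{Q\times Q}D^{-z},
\]
where $Q$ consists of $N$ consecutive integers. Then $\|T(\theta)\|_{X_{\theta,p}\to Y_{\theta,q}}\eqsim|F(\theta)|$, and $\|T(\zeta)\|\le1$ on $\partial\St$ for large $N$.

On each line choose a finite smooth partition of unity by functions $\psi\ge0$ with $0<\int\psi|F_j|\le1$, whose supports are intervals or half-lines covering each point at most twice. For each $\psi$ let $\Phi:=(\psi F_j)^\vee$. The multiplier $\psi T_j$ has a convolution kernel of norm $N^{-1/r}\max_{|l|<N}|\Phi(\tau+l)|$ in $\mathcal L(X_j,Y_j)$. Since $\Phi$ is a Schwartz function, the $L^r$-norm of this kernel is at most
\[
N^{-1/r}\big(2N\|\Phi\|_{L^\infty}^r+C_\Phi\big)^{1/r}\le\int\psi|F_j|\,dt
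\]
for large $N$. At most four of the supports meet a component $J$ without being contained in it. Young's inequality thus gives $\|T\|_{\M^{p,q}(J)}\le\int_J|F_j|+4\le20$ for all $J$ simultaneously.

Choose such families $T^{(\nu)}$ with $|F^{(\nu)}(\theta)|\ge4^\nu$ and pairwise disjoint sets $Q$. Then $\frac1{20}\sum_{\nu\ge1}2^{-\nu}T^{(\nu)}$ is a finite sum on each $x\in\breve X$. It satisfies the hypotheses and is unbounded at $\theta$.
\end{proof}

For a single operator, restricted weak type estimates at the endpoints give strong type estimates in between. For analytic families, Sagher's theorem \cite{Sa69} only returns restricted weak type. Theorem \ref{thm:pointwise} identifies the smoothness that restores the strong type.

\begin{proposition}\label{prop:marc}
Let $r_0\ne r_1$ be in $[1,\infty)$, let $\rho_0\ne\rho_1$ be in $(1,\infty]$, and assume $p:=r_\theta\le q:=\rho_\theta$. Let $X_j=L^{r_j,1}(\mu)$ and $Y_j=L^{\rho_j,\infty}(\nu)$ for $\sigma$-finite measures $\mu,\nu$, and let $T$ be an admissible family satisfying \eqref{eq:holder}, with $k,s,M$ as in Theorem \ref{thm:pointwise}. Then $T(\theta)$ is bounded from $L^p(\mu)$ to $L^q(\nu)$ if
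\[
p<q\ \text{ and }\int s\,d\omega\ge1-\frac1p+\frac1q,\qquad\text{or}\qquad p=q\ \text{ and }\int s\,d\omega>1 .
\]
If this condition fails and $s$ is as in Proposition \ref{prop:sharp}, there is a counterexample.
\end{proposition}

\begin{proof}
We have $1<p\le q<\infty$, and $X_{\theta,p}=L^p(\mu)$ and $Y_{\theta,q}=L^q(\nu)$ by \cite[Theorem 5.3.1]{BL76}. Apply Theorem \ref{thm:pointwise} with $p_j=1$ and $q_j=\infty$.

For the converse, give $m\in\Z$ the mass $e^{cm}$, where $c\ne0$. As the masses are geometric,
\[
\|x\|_{L^{r,1}}\eqsim\|D^{c/r}x\|_{\ell^1},\qquad\|y\|_{L^{\rho,\infty}}\eqsim\|D^{c/\rho}y\|_{\ell^\infty}.
\]
Take $1/c=1/r_0-1/r_1$ for $\mu$ and $1/c=1/\rho_0-1/\rho_1$ for $\nu$. Then $D^{c/r_0}$ and $D^{c/\rho_0}$, respectively, are isomorphisms onto the model couples with $p_j=1$ and $q_j=\infty$. So Proposition \ref{prop:sharp} applies.
\end{proof}

Our last application is not tied to the real method. An interpolation functor $\mathcal F$ has \emph{exponent} $\theta$ if
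\[
\|S\|_{\mathcal F(X_0,X_1)\to\mathcal F(Y_0,Y_1)}\lesssim\|S\|_{X_0\to Y_0}^{1-\theta}\|S\|_{X_1\to Y_1}^\theta
\]
for all operators $S$ between the couples.

\begin{proposition}\label{prop:functor}
Let $X_0\cap X_1$ be dense in $X_0$ and in $X_1$. Let $T$ be an admissible family satisfying \eqref{eq:holder}, with $k,s,M$ as in Theorem \ref{thm:pointwise} and $\sigma=\int s\,d\omega>1$. Then $T(\theta)$ is bounded from $\mathcal F(X_0,X_1)$ to $\mathcal F(Y_0,Y_1)$ for every interpolation functor $\mathcal F$ of exponent $\theta$.
\end{proposition}

\begin{proof}
The spaces $Z_j:=\mathcal L(X_j,Y_j)$ embed in $\mathcal L(X_0\cap X_1,Y_0+Y_1)$, so they form an interpolation couple. Let $S$ be an admissible family with $\|S(\zeta)\|\le e^{u(\zeta)}$ a.e., where $u\in L^1(\omega)$. Let $V$ be analytic with real part $P[u]$, and let $N\in\Z$ and $x\in\breve X$. By \eqref{eq:hirschman}, the pairing of $e^{-Nz-V(z)}S(z)x$ with any element of $(Y_0+Y_1)^*$ is bounded on $\St$. So this function is the Poisson integral of its a.e.\ boundary values. The integral over $j+i\R$ converges in $Y_j$. As a function of $x$ it defines an element of $Z_j$, of norm at most $e^{-Nj}P[\mathbf 1_{j+i\R}](z)$. Hence
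\begin{equation}\label{eq:Kop}
K(e^N,S(z);Z_0,Z_1)\le e^{N\re z}\exp P[u](z),\qquad z\in\St.
\end{equation}
The Poisson kernel depends smoothly on $z$ in $L^1$-norm, so the same formula shows that $S\colon\St\to Z_0+Z_1$ is $C^1$. It satisfies the Cauchy--Riemann equations on $\breve X$ and is therefore analytic.

For large $|N|$ apply Lemma \ref{lem:diff} to $T$, with the norm $e^{-N\theta}K(e^N,\cdot)$ on $Z_0+Z_1$ and $h=\pi/|N|$. Using \eqref{eq:Kop} for $S=T$ and $S=\Delta_h^kT$, we obtain as in Step 2 of the proof of Theorem \ref{thm:pointwise} that
\[
e^{-N\theta}K(e^N,T(\theta);Z_0,Z_1)\lesssim|N|^{-\sigma}.
\]
Thus $T(\theta)\in(Z_0,Z_1)_{\theta,1}$. By the equivalence of the $K$- and $J$-methods \cite[Theorem 3.3.1]{BL76}, we can write $T(\theta)=\sum_NS_N$ in $Z_0+Z_1$, with $S_N\in Z_0\cap Z_1$ and $\sum_N\|S_N\|_{Z_0}^{1-\theta}\|S_N\|_{Z_1}^\theta<\infty$. It remains to interpolate each $S_N$ and to sum.
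\end{proof}

The condition $\sigma>1$ cannot be relaxed to $\sigma\ge1$, by Proposition \ref{prop:sharp} with $p_j=1$, $q_j=\infty$ and $p=q$.

\begin{thebibliography}{HNVW16}

\bibitem[BL76]{BL76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Bo85]{Bo85} J.~Bourgain, Estimations de certaines fonctions maximales, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 301 (1985), 499--502.

\bibitem[Ca52]{Ca52} L.~Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952), 325--345.

\bibitem[CJ84]{CJ84} M.~Cwikel and S.~Janson, Interpolation of analytic families of operators, \emph{Studia Math.} 79 (1984), 61--71.

\bibitem[DLV26]{DLV26} C.~Deng, E.~Lorist and M.~Veraar, Operator-valued Fourier multipliers of bounded $s$-variation, arXiv:2601.04803.

\bibitem[GW03]{GW03} M.~Girardi and L.~Weis, Operator-valued Fourier multiplier theorems on Besov spaces, \emph{Math. Nachr.} 251 (2003), 34--51.

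\bibitem[Hi53]{Hi53} I.~I.~Hirschman, A convexity theorem for certain groups of transformations, \emph{J. Analyse Math.} 2 (1953), 209--218.

\bibitem[HNVW16]{HNVW16} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces. Vol.~I}, Springer, 2016.

\bibitem[LL22]{LL22} N.~Lindemulder and E.~Lorist, Stein interpolation for the real interpolation method, \emph{Banach J. Math. Anal.} 16 (2022), Paper No.~7; arXiv:2105.07702.

\bibitem[LL24]{LL24} N.~Lindemulder and E.~Lorist, A discrete framework for the interpolation of Banach spaces, \emph{Adv. Math.} 440 (2024); arXiv:2105.08373.

\bibitem[LP64]{LP64} J.-L.~Lions and J.~Peetre, Sur une classe d'espaces d'interpolation, \emph{Inst. Hautes \'Etudes Sci. Publ. Math.} 19 (1964), 5--68.

\bibitem[Pe69]{Pe69} J.~Peetre, Sur la transformation de Fourier des fonctions \`a valeurs vectorielles, \emph{Rend. Sem. Mat. Univ. Padova} 42 (1969), 15--26.

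\bibitem[RW83]{RW83} R.~Rochberg and G.~Weiss, Derivatives of analytic families of Banach spaces, \emph{Ann. of Math.} 118 (1983), 315--347.

\bibitem[Sa69]{Sa69} Y.~Sagher, On analytic families of operators, \emph{Israel J. Math.} 7 (1969), 350--356.

\bibitem[St56]{St56} E.~M.~Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\bibitem[SW71]{SW71} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
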